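# Topologically Ordered Time Crystals of Bouncing Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Resonantly driven atoms can form a lattice in time, whose sites are the moments at which they reach a detector. One-dimensional topological phases have been proposed on such lattices, and arbitrary geometries can be built by addressing the atoms with focused lasers. We show that no spatial addressing is needed and that a time lattice can carry intrinsic topological order. Bosons bouncing on a mirror, controlled only by the mirror motion and a spatially uniform scattering length, realize the transverse-field Ising model on any weighted graph. We prove this for the exact many-body Schrödinger equation, with resources polynomial in the atom number, evolution time and inverse error. One choice of graph gives a toric code on which each driving period acts as a logical operator. A Wilson loop then oscillates with twice the driving period, while all few-body density matrices follow the drive. The same two controls prepare this state from independent wave packets.

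## 1. Introduction

Time crystals display in time the kind of order that ordinary crystals display in space [1]. In a discrete time crystal, a driven many-body system spontaneously moves with a multiple of the driving period [2]. Resonant driving can also impose a lattice in time, made of wave packets that pass a detector one after another [3]. Giergiel, Dauphin, Lewenstein, Zakrzewski and Sacha [4] showed that such lattices can be topological. For atoms on an oscillating mirror they obtained, within the secular approximation, the Su–Schrieffer–Heeger model and the Bose Haldane insulator. Both are one-dimensional symmetry-protected phases. The interacting example used a scattering length varying in space and time, and its preparation and detection were left open.

Related work has produced topological bands in phase space and in time-space lattices [5]. Contact collisions are known to generate long-range effective interactions [6]. A uniform modulated scattering length shapes them within a restricted family [7], or as a function of the distance between two counter-propagating components [8]. The most general scheme known to us is time-tronics [9]. It encodes qubits in pairs of wave packets and provides arbitrary couplings and universal gates. It requires Bragg and Raman beams focused on the points where packets meet, and its lattice Hamiltonian is obtained by truncation to a wave-packet basis.

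Separately, period doubling of nonlocal operators in the toric code [10] has been predicted [11] and observed on a superconducting processor [12]. Those systems are spatial arrays of qubits with engineered multi-qubit terms.

In this paper we obtain three results.

1. We prove a many-body secular approximation for bouncing atoms, including the contact interaction and all higher bands (Proposition 1).
2. We realize arbitrary Ising couplings and universal gates with two global controls and no addressing beams (Theorem 1 and Corollary 1).
3. We construct a topologically ordered time crystal of structureless bosons moving on a line, together with its preparation and readout (Theorem 2).

To our knowledge, neither intrinsic topological order nor a many-body error bound of this kind has been established for time lattices before.

## 2. The model

We consider $N$ identical bosons above a hard mirror, in the frame of the mirror [13]. Let $v_0^2/2$ be the energy of the $n_0$-th bouncing level in gravitational units. We measure lengths in units of $v_0^2$ and times in units of $v_0$. The effective Planck constant is then $h=v_0^{-3}\simeq1/(3\pi n_0)$, and $ih\partial_t\Psi=H(t)\Psi$ with

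$$
H(t)=\sum_a\Big[-\frac{h^2}{2}\partial_{x_a}^2+x_a+h^2V''(t)\,x_a\Big]+h^2G(t)\sum_{a<b}\delta(x_a-x_b). \tag{1}
$$

Here $x_a>0$, and $\Psi$ vanishes at the mirror. The mirror displacement is $h^2V(t)$, and $G(t)$ is proportional to the scattering length. Both are smooth. We take $V$ of period 2 and $G$ of period 1.

The resonant classical orbit is $q(u)=u-u^2/2$ for $0\le u\le2$, continued periodically. We label a point on it by the time $s\in\mathbb R/2\mathbb Z$ at which it hits the mirror.

Let $\psi_k$ and $E_k$ be the eigenfunction and energy of level $n_0+k$ of $H_0=-h^2\partial_x^2/2+x$, with $\psi_k'(0)>0$. Thus $E_0=1/2$. An *envelope* $\varphi(s)$ defines a periodically moving wave packet by

$$
\varphi=\sum_kc_k\frac{e^{-i\pi ks}}{\sqrt2},\qquad J_t\varphi=\sum_{k>-n_0}c_ke^{-i\pi kt}\psi_k. \tag{2}
$$

Since $\psi_k'(0)$ is independent of $k$, the envelope is the amplitude for arrival at the mirror at time $s$. For several atoms, $J_t$ acts on every variable.

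In the slow time $\tau=ht$ the envelope is governed by

$$
H_{\rm eff}=\sum_a\Big[\tfrac12\partial_{s_a}^2+V(s_a)\Big]+\sum_{a<b}U(s_a,s_b),\qquad U(s,s')=\frac{2\,G\big(\frac{s+s'}2\big)}{d(2-d)}, \tag{3}
$$

where $d\in(0,2)$ equals $s'-s$ modulo 2. The effective mass is negative, as in [4]. Two atoms collide twice per bounce, at the times $(s+s')/2$ modulo 1, with relative speeds $d$ and $2-d$. This is the origin of $U$.

Below, $C$ denotes absolute constants and $\vartheta(t)$ a global phase.

**Proposition 1.** *Let $A_1,\dots,A_N$ be arcs of the ring at least $\rho<1$ apart, and let $G$ vanish within $\rho$ of every $A_a+\mathbb Z$. Let $\varphi(\tau)$, $0\le\tau\le\tau_0$, be a smooth, normalized, symmetric envelope with one atom in each arc and $\|(i\partial_\tau-H_{\rm eff})\varphi\|\le\eta$. For $h\le1/\Lambda$, the solution of (1) with $\Psi(0)=J_0\varphi(0)$ obeys*

$$
\|\Psi(t)-e^{i\vartheta(t)}J_t\varphi(ht)\|\le6\tau_0\eta+\Lambda h^{1/3},\qquad0\le t\le\tau_0/h. \tag{4}
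$$

*Here $\Lambda$ is a fixed polynomial in $N$, $\tau_0$, $1/\rho$, the sup norms of derivatives of $V$ and $G$, and the $L^2$ norms of derivatives of $\varphi$ and $\partial_\tau\varphi$, all up to a fixed order.*

The proof is in Appendices A.1–A.3. It applies equally to any initial time.

## 3. A time crystal on an arbitrary graph

Our target is

$$
H_I=\sum_a\sigma^x_a+\sum_a\Delta_an_a+\sum_{a<b}U_{ab}n_an_b,\qquad n_a=|1\rangle\langle1|_a. \tag{5}
$$

Qubit $a$ is one atom that arrives slightly before ($|0\rangle$) or slightly after ($|1\rangle$) a time $t_a$.

Equation (3) shows why equally spaced sites are restrictive. They have only $O(N)$ distinct collision times, so for narrow packets a uniform $G(t)$ controls only $O(N)$ combinations of the couplings. We instead give every pair its own collision time. Distinct distances have been used in a similar spirit for globally controlled spatial arrays [14].

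Take a prime $M\le p\le2M$. The Erdős–Turán integers $b_a=2pa+(a^2\bmod p)$, $0\le a<M$, lie in $[0,4M^2)$, and their sums $b_a+b_{a'}$ with $a\le a'$ are all different [15]. Put

$$
t_a=\frac{b_a}{16M^2}\in[0,\tfrac14),\qquad\rho=\frac1{256M^2},\qquad A_a=[t_a-\rho,t_a+\rho].
$$

We use two layouts.

- The *plain layout* has $N=M$ atoms at these times.
- The *paired layout* has $N=2M$ atoms. Each atom $a$ has a partner $\bar a$ at $t_{\bar a}=t_a+1$. We write $S$ for the operator that swaps every qubit with its partner.

The collision times $m_{ab}=(t_a+t_b)/2$ modulo 1 are multiples of $8\rho$. They differ from every $t_c$ modulo 1, and they differ from one another except that $m_{\bar a\bar b}=m_{ab}$. Indeed, two atoms from the same half of the layout collide in $[0,\frac14)$ and two from different halves in $[\frac12,\frac34)$. Within each interval the distinct-sum property applies.

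Each arc contains a reflectionless double well [16]. For $\kappa\gg1$ define

$$
D(y)=\cosh2\kappa y+\kappa^2\cosh\frac{2y}\kappa,\qquad V_\kappa=(\ln D)'',\qquad\cosh2\kappa\ell=\kappa^2.
$$

Its two sites lie near $y=\pm\ell$. Let $w_0$ and $w_1$ be its early and late states, truncated to $|y|\le\rho$ as in Appendix A.4. The encoding of qubits in envelopes is the isometry

$$
\mathcal E|n_1\dots n_N\rangle=\frac1{\sqrt{N!}}\sum_{\pi}\prod_aw_{n_a}(s_{\pi(a)}-t_a).
$$

Fix three smooth functions with values in $[0,1]$:

- $\chi_1$ equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$;
- $\chi_2$ equals 1 on $[-\frac13,\frac13]$ and vanishes outside $[-\frac23,\frac23]$;
- $\theta$ equals 0 below $-\frac12$ and 1 above $\frac12$.

The drive is the periodic continuation of

$$
V(t)=\sum_a\chi_1\Big(\frac{t-t_a}\rho\Big)\Big[V_\kappa(t-t_a)+\Delta_a\,\theta\Big(\frac{t-t_a}\ell\Big)\Big], \tag{6}
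$$

$$
G(t)=\sum_{\{a,b\}}\tfrac12U_{ab}\,d_{ab}(2-d_{ab})\,\chi_2\Big(\frac{t-m_{ab}}\ell-1\Big), \tag{7}
$$

with $d_{ab}=|t_a-t_b|$. In (7), pairs related by $S$ are counted once. The pulse for $\{a,b\}$ is timed to act only when both atoms are late.

**Theorem 1.** *Let $B,\tau_0\ge1$, $0<\varepsilon<1$ and $|\Delta_a|,|U_{ab}|\le B$. The couplings are arbitrary in the plain layout. In the paired layout assume $U_{\bar a\bar b}=U_{ab}$. There are absolute constants $C_1,C_2$ such that, for*

$$
\kappa=C_1(N^2B\tau_0/\varepsilon)^3,\qquad n_0\ge(2NB\tau_0/\varepsilon)^{C_2},
$$

*and every normalized qubit state $\psi$, the solution of (1) starting from $J_0\mathcal E\psi$ satisfies*

$$
\|\Psi(t)-e^{i\vartheta(t)}J_t\mathcal E\,e^{-ihtH_I}\psi\|\le\varepsilon,\qquad0\le t\le\tau_0/h. \tag{8}
$$

*In the paired layout $J_{t+1}\mathcal E=J_t\mathcal ES$. If also $\Delta_{\bar a}=\Delta_a$, then $H(t)$ has period 1.*

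The proof is in Appendix A.4. The interaction graph need not be one-dimensional, although the atoms move on a line.

For example, the honeycomb blockade Hamiltonian of Maier, Büchler and Lang [17] has the form (5). For a sufficiently weak fixed transverse field it has toric-code order, with four asymptotically degenerate ground states and a gap independent of system size [17,18]. Theorem 1 realizes this phase in time with a size-independent $B$.

## 4. A time crystal toric code

The paired layout allows more than a static phase, because one driving period applies $S$. We choose a graph on which $S$ is a logical operator. As in [17], plaquette operators are built in as exact permutation symmetries.

Take an $L\times L$ square lattice on a torus, with $L\ge5$ odd. Introduce one qubit $(v,c)$ for every vertex $v$ and every even subset $c$ of its four edges, so that $N=8L^2$. Let

$$
H_I=\sum_{v,c}\sigma^x_{vc}+BH_c+H',\qquad H_c=\sum_v\Big(1-\sum_cn_{vc}\Big)^2+\sum_{\langle vv'\rangle}{\sum_{c,c'}}'\,n_{vc}n_{v'c'}. \tag{9}
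$$

The primed sum runs over subsets that disagree on the edge $vv'$. The term $H'$ represents errors in the programmed $\Delta_a$ and $U_{ab}$, and $w$ is the sum of their absolute values. Up to a constant, (9) has the form (5).

A zero-energy state of $H_c$ selects one subset at each vertex, consistently on every edge. These states are therefore the closed-loop configurations.

For a closed-loop configuration $\gamma$, let $T_\gamma$ permute the qubits at each vertex by toggling the edges of $\gamma$ in their labels $c$. It commutes with the first two terms of (9), and it adds $\gamma$ modulo 2 to a loop configuration. The toric code space $\mathcal C$ consists of the loop states with $T_p=1$ for every plaquette $p$. It has dimension four, and operators on fewer than $L$ edges compress to scalars on it [10].

We pair $(v,c)$ with $(v,\bar c)$, where $\bar c$ is the complementary subset. Then $S=T_\gamma$, with $\gamma$ the set of all edges. Let $Z$ be the parity of the occupied edges cut by a straight noncontractible dual loop. This Wilson loop cuts $L$ edges and $L$ is odd, so

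$$
SZ=-ZS\quad\text{on }\mathcal C. \tag{10}
$$

We assume that $H'$ commutes with $S$, so that the drive has period 1. The errors may break every plaquette symmetry.

**Theorem 2.** *Let $\mu=wB^7+N^9/B$ be smaller than a suitable absolute constant.*

*(i) The four lowest levels of (9) lie within $CB^{-7}2^{-L/8}$ of one another and at least $B^{-7}/C$ below the rest. Their spectral projector is within $C\mu$ of the projector onto $\mathcal C$.*

*(ii) Drive the atoms as in Theorem 1, with coupling bound $3B$, starting from $J_0\mathcal E\psi$ with normalized $\psi\in\mathcal C$. For $t\ge0$ and integers $j\ge0$ with $t+j\le\tau_0/h$,*

$$
\|\Psi(t+j)-e^{i\vartheta}J_t\mathcal ES^j\psi\|\le\varepsilon+C\mu+C\tau_0B^{-7}2^{-L/8}. \tag{11}
$$

*Up to errors of this order, $\langle Z\rangle$ is multiplied by $(-1)^j$ after $j$ periods, while every $k$-atom density matrix with $k<L/4$ has the period of the drive.*

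The proof is in Appendix A.5. A single resonant packet would also return after two driving periods, but its density would reveal this. Here the subharmonic response is invisible to every observable of fewer than $L/4$ atoms. Coupling errors affect it only through a bounded loss of contrast and a dephasing rate that is exponentially small in $L$.

## 5. Preparation and detection of the topology

Both $V$ and $G$ vanish near $t=3/8$ modulo 1, so the program can be changed smoothly at these moments.

**Corollary 1.** *In either layout, any circuit of $K$ one- and two-qubit gates can be executed to accuracy $\varepsilon$ using only $V$ and $G$. The level $n_0$ and the number of bounces are polynomial in $N$, $K$ and $1/\varepsilon$.*

*Proof.* Switch on a single $\Delta_a$ or $U_{ab}$ of size $B$ for the slow time $\phi/B$. This gives $e^{-i\phi n_a}$ or $e^{-i\phi n_an_b}$ with error at most $N\phi/B$.

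With all couplings off, the evolution is $e^{-i\phi\sum\sigma^x}$. Apply it twice, once conjugated by $\prod_{b\ne a}\sigma^z_b$. The result is $e^{-2i\phi\sigma_a^x}$.

In the paired layout, a pulse on $\{a,b\}$ with $b\ne\bar a$ gives $e^{-i\phi(\sigma^z_a\sigma^z_b+\sigma^z_{\bar a}\sigma^z_{\bar b})}$ after single-qubit phases are removed. Repeating it with qubit $\bar a$ flipped cancels the second term.

These operations generate any two-qubit gate [19]. Rounding a segment to whole bounces costs at most $2h\|H_I\|$. Apply Theorem 1 to each segment with common $\kappa$ and $n_0$. The errors add because the exact evolution is unitary. ∎

To prepare the time crystal, load the empty loop configuration, which is a symmetrized product of single-atom packets. Choose a rooted spanning tree of the dual lattice. Visit all plaquettes except the root, children before parents.

When $p$ is visited, the edge it shares with its parent is still empty. Hence $\psi\mapsto(\psi+T_p\psi)/\sqrt2$ is an isometry on the relevant states, and it extends to a unitary on the 32 qubits around $p$. After $O(L^2)$ gates we obtain the code state with $Z=1$, and the periodic drive is switched on.

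For detection, image the atoms at $t=3/8$ modulo 1. All rising packets are then below $x=3/8$, and all falling packets are above it. By Lemma 2 of the Appendix, the height of an atom determines its arrival time $s$. One image thus gives every $n_a$, and hence $Z$. Runs stopped after even and odd numbers of periods give opposite signs. Plaquette operators can be measured by inserting a circuit before the image.

## 6. Discussion

The mirror position and a uniform scattering length suffice to program a time lattice with arbitrary connectivity. The resulting dynamics follows from the continuum equation with controlled errors. It includes a phase that combines intrinsic topological order with a subharmonic response.

Corollary 1 also covers the sequential preparation of the Affleck–Kennedy–Lieb–Tasaki state [20] and the measurement of its string order. This gives access to Haldane order in time, although in a qubit encoding rather than in the soft-core Bose–Hubbard model of [4]. The quench question raised there is not settled here.

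The results have several limitations. We assume an ideal one-dimensional mirror and the loading of single atoms into prescribed packets. The polynomials have high degree, so the theorems do not supply practical experimental parameters. In Theorem 2 the penalty $B$ grows with system size, and the tolerated error $w$ shrinks accordingly. Finally, the bounds hold for any prescribed finite time at sufficiently large $n_0$, and we make no claim about infinite times at fixed $n_0$.

## Appendix A

Throughout, $\Lambda$ denotes a polynomial bound of the kind in Proposition 1 and may change from line to line. We write $\langle k\rangle=1+|k|$.

### A.1 Single-particle estimates

The eigenfunctions are shifted Airy functions. We use their standard asymptotics and matrix elements [21]. With $n=n_0+k$ and a numerical constant $c_*$,

$$
E_k=\tfrac12\big[3\pi h(n-\tfrac14)\big]^{2/3}\big[1+c_*(n-\tfrac14)^{-2}+O(n^{-4})\big],
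$$

$$
x_{kk}=\tfrac23E_k,\qquad x_{kl}=-\frac{h^2}{(E_k-E_l)^2}\quad(k\neq l),\qquad\|x\psi_k\|\le CE_k.
$$

**Lemma 1.** *For an envelope $f$,*

$$
\big\|(H_0-\tfrac12-ih\partial_t)J_tf\big\|\le Ch^2\|f\|_{H^2}, \tag{A1}
$$

$$
\big\|(H_0-\tfrac12-ih\partial_t)J_tf-\tfrac{h^2}2J_tf''\big\|\le Ch^3\|f\|_{H^3}, \tag{A2}
$$

$$
\big\|xJ_tf-J_t[q(t-\cdot)f]\big\|\le Ch\|f\|_{H^2}. \tag{A3}
$$

*Proof.* For $|k|\le n_0/2$, Taylor expansion about $E_0=1/2$ gives

$$
E_k-\tfrac12-\pi hk=-\tfrac12\pi^2h^2k^2+O(h^3\langle k\rangle^3)=O(h^2\langle k\rangle^2).
$$

Both estimates also hold for the remaining $k>-n_0$, where $h|k|$ is bounded below and $E_k\le Ch|k|$. This proves (A1) and (A2).

The Fourier coefficients of $q$ are $q_0=1/3$ and $q_j=-1/(\pi j)^2$. Consider one mode $l$ with $|l|\le n_0/4$. On the diagonal, $x_{ll}-q_0=O(h\langle l\rangle)$. For $0<|j|\le n_0/4$,

$$
x_{l+j,l}-q_j=O\big(h(|l|+|j|)/j^2\big).
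$$

For larger $|j|$ we have $|E_{l+j}-E_l|\ge(h|j|)^{2/3}/C$, so both sequences have tails of $\ell^2$ norm $O(h^{3/2})$. The error for mode $l$ is therefore $O(h\langle l\rangle)$.

For $|l|>n_0/4$, each term in (A3) is separately $O(h|l|)$. Summing with $\sum\langle l\rangle|c_l|\le C\|f\|_{H^2}$ proves (A3). ∎

Put $p_0(x)=\sqrt{1-2x}$. Define the semiclassical wave function

$$
\mathcal W_tf(x)=(-1)^{n_0-1}p_0^{-1/2}\sum_\pm e^{\pm i(\pi/4-p_0^3/3h)}f(t+1\pm p_0)
$$

for $x<1/2$, and zero otherwise. It samples $f$ exactly at the points $s$ with $q(t-s)=x$, where $q'(t-s)=\pm p_0$.

**Lemma 2.** *If $f$ is smooth and vanishes within $\rho/4$ of $t+\mathbb Z$, then*

$$
\|J_tf-\mathcal W_tf\|+\|h\partial_xJ_tf-i\mathcal W_t[q'(t-\cdot)f]\|\le\Lambda h,\qquad\|J_tf\|_\infty\le\Lambda. \tag{A4}
$$

*Proof.* The Airy integral reads

$$
\psi_k(x)=\frac{\mathcal N_k}{\sqrt{2\pi h}}\int e^{i[p(x-E_k)+p^3/6]/h}\,dp,\qquad\mathcal N_k=\frac{(-1)^{n_0+k-1}}{\sqrt2\,(2E_k)^{1/4}}\big(1+O(n^{-2})\big).
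$$

We have $(E_k-\frac12)/h=\pi k+O(h\langle k\rangle^2)$ and $(2E_k)^{-1/4}=1+O(h\langle k\rangle^2)$. Summing over modes gives

$$
J_tf=\frac{(-1)^{n_0-1}}{\sqrt{2\pi h}}\int e^{i[p(x-1/2)+p^3/6]/h}\big[f(t+1+p)+hf_1(p)\big]dp.
$$

Any fixed number of derivatives of $f_1$ are bounded by $\Lambda(1+|p|)$. The modes $k\le-n_0$, for which $h|k|$ is bounded below, are included in $f_1$. The operator $h\partial_x$ multiplies the amplitude by $ip$.

Split the integral smoothly into $|p|\ge2$ and $|p|\le3$. On the first part the derivative of the phase is at least $(1+x+p^2)/C$ for $x\ge0$. Repeated integration by parts gives $O(\Lambda h/(1+x))$.

On the second part, Plancherel's theorem bounds the contribution of $hf_1$ by $\Lambda h$. The main amplitude vanishes for $|p|\le\rho/4$, so its stationary points $p=\pm p_0$ are uniformly nondegenerate. Stationary phase gives $\mathcal W_tf+O(\Lambda h)$ for $x\le1$, and integration by parts gives $O(\Lambda h/(1+x))$ for $x\ge1$. This proves the first bound.

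The remainder $R=J_tf-\mathcal W_tf$ then obeys $\|R\|+\|hR'\|\le\Lambda h$. Hence $\|R\|_\infty^2\le2\|R\|\|R'\|\le\Lambda h$. Since $|\mathcal W_tf|\le\Lambda$, the second bound follows. ∎

We apply these lemmas to one or two variables of an $N$-body envelope. Expand in Fourier series in those variables. For Lemma 2, multiply each mode by a cutoff that equals 1 on the arcs. The coefficients are $L^2$ functions of the other variables, on which $J_t$ is a contraction. No constant therefore grows exponentially with $N$.

In particular, $J_t$ may be replaced by $\mathcal W_t$ in two variables with error $O(\Lambda h)$, even after restriction to $x_a=x_b$. To see this, estimate one factor in $L^2$ and the other in $L^\infty$ using (A4). The same holds with $h\partial_x$ on one factor. The restriction itself has norm at most $\Lambda$.

### A.2 Approximate many-body solution

A constant in $V$ changes only a global phase, so assume that $V$ has zero mean. Remove the phase $e^{-iNt/2h}$ and set $\mathcal L=ih\partial_t-H(t)+N/2$. We construct three corrections, each of period 2 in $t$.

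For the mirror, take

$$
\alpha_t(s)=-i\Big[V'(t)q(t-s)+\big(V(s)-V(t)\big)q'(t-s)-\int_0^tV\Big].
$$

Using $q''(u)=-1+2\sum_j\delta(u-2j)$, we find

$$
i\partial_t\alpha_t=V''(t)q(t-s)-V(s). \tag{A5}
$$

The function $\alpha_t$ is smooth except at $s=t$. The kinks of its first two terms cancel there, so it has a bounded second derivative in $s$.

For collisions, let $s,s'$ lie in different arcs. Put $m=(s+s')/2$ and $\xi(t)=q(t-s)-q(t-s')$. The zeros of $\xi$ are $m+\mathbb Z$, and $|\dot\xi|$ equals $d$ and $2-d$ at alternate zeros. Define

$$
\beta_t(s,s')=-iG(m)\sum_{j\in\mathbb Z}\frac{\chi_1\big(4(t-m-j)/\rho\big)}{\dot\xi(m+j)}.
$$

This function is smooth and antisymmetric in $s,s'$, and

$$
i\beta_t\dot\xi=G(t)\quad\text{whenever }\xi(t)=0. \tag{A6}
$$

It vanishes unless $t$ is within $\rho/2$ of the support of $G$. Lemma 2 therefore applies whenever $\beta_t$ or $G(t)$ is nonzero.

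Finally, define the symmetric function $\zeta_t(s,s')$ by

$$
i\partial_t\zeta_t=-i\,{\rm sgn}(\xi)\,\partial_t\beta_t-U(s,s'),\qquad\zeta_0=0. \tag{A7}
$$

It is smooth because $\partial_t\beta_t$ vanishes near the zeros of $\xi$. It is periodic because integration by parts gives

$$
\int_0^2{\rm sgn}(\xi)\,\partial_t\beta_t\,dt=2iG(m)\Big(\frac1d+\frac1{2-d}\Big)=2iU.
$$

With $\varphi=\varphi(ht)$ and $Y_{ab}=J_t[\beta_t(s_a,s_b)\varphi]$, set

$$
\Phi=J_t\varphi+h\sum_aJ_t[\alpha_t(s_a)\varphi]+h\sum_{a<b}\Big(J_t[\zeta_t(s_a,s_b)\varphi]+{\rm sgn}(x_a-x_b)\,Y_{ab}\Big). \tag{A8}
$$

The last term borrows Girardeau's Bose–Fermi mapping [22]. Since $Y_{ab}$ is antisymmetric in $x_a,x_b$, it vanishes at $r=x_a-x_b=0$. Thus $\Phi$ belongs to the form domain of $H(t)$, and

$$
\partial_r^2\big({\rm sgn}(r)Y_{ab}\big)={\rm sgn}(r)\,\partial_r^2Y_{ab}+2\delta(r)\,\partial_rY_{ab},\qquad\partial_r=\tfrac12(\partial_{x_a}-\partial_{x_b}).
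$$

We first collect the terms of $\mathcal L\Phi$ without a delta function. By (A2) and (A3), the leading term of (A8) contributes

$$
h^2J_t\Big[i\partial_\tau\varphi-\sum_a\big(\tfrac12\partial_{s_a}^2+V''(t)q(t-s_a)\big)\varphi\Big]+O(\Lambda h^3).
$$

By (A1) and (A3), a correction $hJ_t[f_t\varphi]$ contributes $h^2J_t[i(\partial_tf_t)\varphi]+O(\Lambda h^3)$. Multiplication by ${\rm sgn}(x_a-x_b)$ acts on semiclassical wave functions exactly as multiplication of the envelope by ${\rm sgn}(\xi)$. Lemma 2 therefore gives

$$
{\rm sgn}(r)\,J_t[(\partial_t\beta_t)\varphi]=J_t[{\rm sgn}(\xi)(\partial_t\beta_t)\varphi]+O(\Lambda h).
$$

By (A5) and (A7), these contributions sum to $h^2J_t(i\partial_\tau-H_{\rm eff})\varphi+O(\Lambda h^3)$.

The remaining terms are $h^2\sum_{a<b}\delta(x_a-x_b)\Gamma_{ab}$, where

$$
\Gamma_{ab}=\big[2h\partial_rY_{ab}-G(t)\Phi\big]_{x_a=x_b}.
$$

When $G(t)\ne0$, the point $s=t$ lies outside the arcs, so all envelopes in (A8) are smooth. The corrections in $\Phi$ then contribute $O(\Lambda h)$ to $\Gamma_{ab}$.

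By Lemma 2, the rest equals, up to $O(\Lambda h)$, the semiclassical wave function of $(i\beta_t\dot\xi-G)\varphi$ restricted to $x_a=x_b$. This restriction samples only points with $\xi=0$, so it vanishes by (A6). We conclude that

$$
\mathcal L\Phi=R+h^2\sum_{a<b}\delta(x_a-x_b)\Gamma_{ab},\qquad\|R\|\le h^2\eta+\Lambda h^3,\qquad\|\Gamma_{ab}\|\le\Lambda h. \tag{A9}
$$

### A.3 Error of the secular approximation

For $h\le1/\Lambda$, the quadratic forms of $H(t)$ are closed and bounded below. They have a common domain and depend smoothly on $t$. They therefore generate a unitary evolution that preserves this domain [23]. For $F$ in the domain, the fundamental theorem of calculus gives

$$
\|F|_{x_a=x_b}\|^2\le2\|F\|\,\|\partial_{x_a}F\|. \tag{A10}
$$

Let $Q$ be the expectation of $\sum_aH_0^{(a)}$ in the exact solution. By (A10),

$$
|\langle H\rangle-Q|+\Big|\frac d{dt}\langle H\rangle\Big|\le\Lambda(h\sqrt Q+h^2Q).
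$$

For small $h$, the quantities $1+Q$ and $1+\langle H\rangle$ are comparable, and

$$
\frac d{dt}\sqrt{1+\langle H\rangle}\le\Lambda h+\Lambda h^2\sqrt{1+\langle H\rangle}.
$$

Gronwall's inequality gives $Q\le\Lambda$ for $t\le\tau_0/h$. The difference $e=\Psi-\Phi$ thus satisfies $\|\partial_{x_a}e\|\le\Lambda/h$.

Pairing (A9) with $e$ and using (A10), we obtain

$$
\frac d{dt}\|e\|^2\le\frac2h|\langle e,\mathcal L\Phi\rangle|\le2(h\eta+\Lambda h^2)\|e\|+\Lambda h^{3/2}\|e\|^{1/2}.
$$

Let $y$ be the maximum of $\|e\|$ on $[0,\tau_0/h]$. Since $\|e(0)\|\le\Lambda h$,

$$
y^2\le\Lambda h^2+2(\tau_0\eta+\Lambda h)y+\Lambda h^{1/2}y^{1/2}.
$$

One of the three terms on the right is at least $y^2/3$, so $y\le6\tau_0\eta+\Lambda h^{1/3}$. Together with $\|\Phi-J_t\varphi\|\le\Lambda h$, this proves Proposition 1. ∎

### A.4 Two-level approximation

Up to a constant, $D$ is the Wronskian of $\cosh(\kappa-\kappa^{-1})y$ and $\sinh(\kappa+\kappa^{-1})y$. Crum's transformation [16] gives the normalized eigenfunctions

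$$
u_+\propto\frac{\cosh(\kappa-\kappa^{-1})y}D,\qquad u_-\propto\frac{\sinh(\kappa+\kappa^{-1})y}D,
$$

$$
\big(\tfrac12\partial_y^2+V_\kappa\big)u_\pm=\Big(\frac{\kappa^2+\kappa^{-2}}2\pm1\Big)u_\pm.
$$

In the basis $(u_+\pm u_-)/\sqrt2$, the well therefore acts exactly as a constant plus $\sigma^x$.

The addition formulas and $\cosh2\kappa\ell=\kappa^2$ give

$$
u_\pm=\frac{\sqrt\kappa}2\big[{\rm sech}\,\kappa(y-\ell)\pm{\rm sech}\,\kappa(y+\ell)\big]\,e^{O((\ell+|y|)/\kappa)}. \tag{A11}
$$

Our choice of $\kappa$ ensures $\kappa\ge C\rho^{-2}$, so $\ell/\rho=O(\kappa^{-1/3})$. Multiply $u_\pm$ by an even cutoff that equals 1 for $|y|\le\rho/2$ and vanishes for $|y|\ge\rho$. Normalize the results, and let $w_1$ and $w_0$ be their sum and difference divided by $\sqrt2$. These states are orthonormal by parity.

The truncation changes the eigenvalue equations by at most a power of $\kappa$ times $e^{-\kappa\rho/4}$, which is $O(\kappa^{-1/3})$. By (A11), the part of $w_1$ outside $|y-\ell|\le\ell/3$ has norm $O(e^{-\kappa\ell/3})=O(\kappa^{-1/3})$. The same holds for $w_0$ around $-\ell$. Hence $\theta(y/\ell)$ acts as $n_a$ with error $O(\kappa^{-1/3})$.

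Distinct collision times are at least $8\rho$ apart and at least $8\rho$ from every $t_c$ modulo 1. So $G$ satisfies the hypothesis of Proposition 1, and only one pulse of (7) is seen on $A_a\times A_b$:

$$
U(t_a+y,t_b+y')=U_{ab}\Big[1+O\Big(\frac{|y-y'|}\rho\Big)\Big]\chi_2\Big(\frac{y+y'}{2\ell}-1\Big).
$$

On the central intervals just described, the last factor is 1 if both atoms are late and 0 otherwise. Elsewhere $|U|\le CB$. Thus $U$ acts as $U_{ab}n_an_b$ with error $O(B\kappa^{-1/3})$.

Each of these estimates concerns one or two tensor factors, and the permuted terms in $\mathcal E$ have disjoint supports. Summing gives

$$
\|(H_{\rm eff}-{\rm const})\mathcal E-\mathcal EH_I\|\le CN^2B\kappa^{-1/3}.
$$

Apply Proposition 1 to $\mathcal Ee^{-i\tau H_I}\psi$, multiplied by the phase generated by the constant. The choice of $\kappa$ makes $6\tau_0\eta\le\varepsilon/2$. All required derivatives are polynomial in $\kappa$, $N$ and $B$, so the stated bound on $n_0$ makes $\Lambda h^{1/3}\le\varepsilon/2$. This proves (8).

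Finally, (2) gives $J_{t+1}f=J_t[f(\cdot+1)]$. In the paired layout this shift exchanges partner arcs, so $J_{t+1}\mathcal E=J_t\mathcal ES$. The periodicity statement follows from (6) and (7). ∎

### A.5 Many-body spectrum of the code

We use degenerate perturbation theory in the following form [24]. Let $A\ge0$ have kernel projector $P$ and gap at least $g$, and let $\|Y\|\le g/C$. If $\Pi$ is the perturbed spectral projector, then $\|\Pi-P\|\le C\|Y\|/g$. The low levels of $A+Y$ are those of

$$
(P\Pi P)^{-1/2}P\Pi(A+Y)\Pi P(P\Pi P)^{-1/2}.
$$

This operator is analytic in $Y$ and bounded by $Cg$, also for non-Hermitian $Y$. Its term of degree $j$ is a combination of products $PYR_1Y\cdots R_{j-1}YP$. Each $R_i$ is either $P$ or a power of the reduced inverse $A^{-1}$. The only term without an intermediate $P$ is $(-1)^{j-1}PY(A^{-1}Y)^{j-1}P$.

**Projection onto loops.** Take $A=BH_c$ and $Y=\sum\sigma^x+H'$. Cauchy estimates bound the degree-$j$ term by $CB(CN/B)^j$. They bound its part containing $H'$ by $Cw(CN/B)^{j-1}$.

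Terms without $H'$ commute with every $T_\gamma$. Loop configurations form the regular representation of this abelian group, so such terms are linear combinations of the $T_\gamma$. A nonempty $\gamma$ touches at least four vertices and requires two flips at each. For $L\ge5$, only plaquettes touch exactly four.

All such terms of degree below eight are therefore scalars, and so are the degree-eight terms with an intermediate $P$. The remaining degree-eight term is a scalar minus $K_p\sum_pT_p$, where

$$
K_p=B^{-7}\sum_{8!\text{ orderings}}\ \prod_{i=1}^7\frac1{\epsilon_i}.
$$

The intermediate energies $\epsilon_i$ of $H_c$ lie between 1 and an absolute constant. Hence $B^{-7}/C\le K_p\le CB^{-7}$, and the value is the same for all plaquettes by translation symmetry. The effective Hamiltonian is

$$
{\rm const}+K_p\sum_p(1-T_p)+\sum_{j\ge1}Q_j,\qquad\sum_j2^j\|Q_j\|\le C(w+N^9B^{-8})\le C\mu K_p, \tag{A12}
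$$

where $Q_j$ is the remaining part of degree $j$.

A product of $j$ one- or two-qubit terms touches at most $2j$ vertices. Its action and its intermediate energies depend only on the edges at those vertices. Thus $Q_j$ is a sum of Pauli strings in the edge variables, each supported on at most $8j$ edges.

**Projection onto the code.** Now take $A=K_p\sum_p(1-T_p)$ on loop space and $Y(z)=\sum_jz^jQ_j$. For small $\mu$, (A12) shows that the effective Hamiltonian $F(z)$ on $\mathcal C$ is analytic and bounded by $CK_p$ for $|z|\le2$.

A Taylor coefficient of order below $L/8$ consists of products of Pauli strings on fewer than $L$ edges in total, separated by functions of $A$. A Pauli string maps each joint eigenspace of the $T_p$ into another one, so these functions reduce to numbers. The remaining product compresses to a scalar on $\mathcal C$. This is the local indistinguishability that underlies the stability of topological order [25].

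Cauchy's estimate for the higher coefficients now gives $F(1)={\rm scalar}+O(K_p2^{-L/8})$. The gap above these four levels is at least $K_p$. The two steps move the spectral projector by $O(N/B)+O(\mu)=O(\mu)$. This proves part (i) of Theorem 2.

**Dynamics.** By (i), for $\psi\in\mathcal C$ the state $e^{-i\tau H_I}\psi$ equals $\psi$ up to a phase and an error $C\mu+C\tau B^{-7}2^{-L/8}$. Theorem 1 then gives (11), and (10) gives the alternation of $Z$.

On the $2N$ single-atom envelopes, $J_t$ is an isometry up to $O(\Lambda h)$, an error already below $\varepsilon$. To this accuracy, a $k$-atom density matrix is a mixture of the encoded density matrices of $k$ qubits. An operator on $k$ qubits, compressed to loop space, acts on at most $4k$ edges. For $4k<L$ it therefore has the same expectation in $\psi$ and in $S\psi$. This completes the proof of Theorem 2. ∎
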